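\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{theoremn}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bl}{Bl}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Mbar}{\overline{M}}

\begin{document}
\title[On the automorphisms of the Fulton-MacPherson compactification]{On the automorphisms of the Fulton-MacPherson compactification: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of A. Massarenti determines $\Aut^o(X[n])$ for the Fulton-MacPherson space of any smooth projective variety $X$, and the full group $\Aut(C[n])$ for any curve $C$ of genus different from one. We give a short proof. The main case $C=\PP^1$ is reduced to the fact that a $PGL(2)$-equivariant morphism $\PP^1[n]\to\PP^1$ is an evaluation map, and this is seen by shrinking a configuration to a point. No result on the geometry of $\Mbar_{0,n}$ is needed. Separately, we give a direct classification of the fibrations $C[n]\to C[r]$, which adds a missing case to the known one.
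\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}
The space of $n$ distinct labeled points on a smooth projective variety $X$ has a smooth compactification $X[n]$, due to W. Fulton and R. MacPherson \cite{FM}, whose boundary records the relative positions of points that collide. It is a basic example of a wonderful compactification \cite{Li}. For $X=\PP^1$ it coincides with the Kontsevich space $\Mbar_{0,n}(\PP^1,1)$, and it both contains and dominates moduli spaces of stable rational curves.

Such spaces are expected to have only their evident symmetries. A. Bruno and M. Mella proved this for $\Mbar_{0,n}$, $n\geq 5$, by classifying its base point free pencils \cite{BM}. For Fulton-MacPherson spaces the answer is the following theorem of A. Massarenti \cite[Theorem 2]{Ma}. Our purpose is to give a simpler proof of it, in Proposition \ref{conn} and Theorem \ref{full}.

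\begin{theoremn}\label{main}
Let $X$ be a smooth projective variety, $C$ a smooth projective curve, and $n\geq 1$. If $n\neq 2$ or $\dim(X)\geq 2$ then
$$\Aut^o(X[n])\cong\Aut^o(X),$$
and in the remaining case $\Aut^o(C[2])\cong\Aut^o(C)\times\Aut^o(C)$. If $g(C)\neq 1$ then
$$
\Aut(C[n])\cong
\begin{cases}
S_n\times\Aut(C) & \text{for } n\neq 2,\\
S_2\ltimes(\Aut(C)\times\Aut(C)) & \text{for } n=2.
\end{cases}
$$
\end{theoremn}

The difficult case is $C=\PP^1$. The proof in \cite{Ma}, which is the only one we know of, first classifies all morphisms $\PP^1[n]\to\PP^1$. That classification rests on the theorem of Bruno and Mella on pencils, on the description of the Picard group and nef cone of Kontsevich spaces by I. Coskun, J. Harris and J. Starr \cite{CHS}, and on a study of the Fano threefold $\PP^1[3]$.

We avoid all of this. An automorphism of $\PP^1[n]$, $n\neq 2$, normalizes the identity component $PGL(2)$, so after composing it with an element of $PGL(2)$ we may assume that it commutes with $PGL(2)$. Hence only \emph{equivariant} morphisms $f:\PP^1[n]\to\PP^1$ matter. If such an $f$ took the value $\infty$ on a configuration of finite points, it would keep this value while the configuration shrinks to $0$. But the limit is fixed by the whole stabilizer of $0$, and $\infty$ is not. So $f$ always selects one of the $n$ points, and the theorem follows.

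Several ingredients come from earlier work. The computation of $\Aut^o(X[n])$ through Blanchard's lemma and the small diagonal is Massarenti's, and we only shorten it. The plan of showing that an automorphism permutes the evaluation maps is also his. In genus at least two we use a variant of F. Catanese's rigidity lemma \cite[Lemma 3.8]{Ca}; proving it directly on $C[n]$ removes the analysis of the canonical class and of rational curves made in \cite{Ma}. Letting a group act on its identity component is a standard device, and so is taking limits under a torus \cite{BB}; see \cite{Op} for the case of stable maps. The new step is Proposition \ref{key}, together with the reduction to it.

The proof of Theorem \ref{main} occupies Sections \ref{sec1}, \ref{sec2} and \ref{sec3}. The classification of fibrations \cite[Theorem 1]{Ma} is no longer needed for it, but has its own interest, and in Section \ref{sec4} we treat it too without appealing to \cite{BM} or \cite{CHS}. Propositions \ref{fibg2}, \ref{pencils} and \ref{fibg0} give the following.

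\begin{theoremn}\label{fib}
Let $\psi:C[n]\to C[r]$ be a dominant morphism.
\begin{itemize}
\item[(i)] If $g(C)\geq 2$ then $\psi$ factors through a forgetful morphism $C[n]\to C[r]$.
\item[(ii)] If $C=\PP^1$ and $r=1$ then $\psi$ factors through an evaluation map or through a forgetful morphism $\PP^1[n]\to\Mbar_{0,4}$.
\item[(iii)] If $C=\PP^1$, $r\geq 3$ and $\psi$ has connected fibers, then $\psi$ factors through a forgetful morphism $\PP^1[n]\to\PP^1[r]$ or $\PP^1[n]\to\Mbar_{0,r+3}$.
\end{itemize}
\end{theoremn}

Morphisms to products of such spaces, including $\PP^1[2]=\PP^1\times\PP^1$, are described factor by factor. The second alternative in (iii) is omitted in \cite{Ma}, but it does occur; see Remark \ref{missing}.

As in \cite{Ma}, the ground field is algebraically closed of characteristic zero. Varieties are irreducible, and $X$ has positive dimension.

\section{The Fulton-MacPherson compactification}\label{sec1}
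For $S\subseteq\{1,\dots,n\}$ with $|S|\geq 2$, let $\Delta_S\subset X^n$ be the diagonal on which the coordinates indexed by $S$ agree. Let $F(X,n)\subset X^n$ be the complement of the diagonals. Then $X[n]$ is the closure of $F(X,n)$ in
\begin{equation}\label{ambient}
X^n\times\prod_{|S|\geq 2}\Bl_{\Delta}(X^S),
\end{equation}
where $\Delta\subset X^S$ is the small diagonal. We write
$$g_n=(ev_1,\dots,ev_n):X[n]\to X^n$$
for the first projection, and call the $ev_i$ the \emph{evaluation maps}.

The variety $X[n]$ is smooth, and $g_n$ is the iterated blow-up of the diagonals in order of increasing dimension. The complement of $F(X,n)$ in $X[n]$ is a union of prime divisors $D_S$, one for each $S$, with $g_n(D_S)=\Delta_S$. For these facts see \cite{FM} and \cite[Theorems 1.2, 1.3 and Section 4.2]{Li}. In particular $X[1]=X$, and $C[2]=C\times C$ for a curve $C$.

The group $S_n\times\Aut(X)$ acts on (\ref{ambient}), and acts faithfully on $F(X,n)$. We may therefore regard it as a subgroup of $\Aut(X[n])$. Since $g_n$ is birational, an automorphism $\phi$ of $X[n]$ is determined by the morphisms $ev_i\circ\phi$.

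\begin{Lemma}\label{diag}
Assume that $n\neq 2$ or $\dim(X)\geq 2$. If $\phi\in\Aut(X[n])$ and $\alpha_1,\dots,\alpha_n\in\Aut(X)$ satisfy $ev_i\circ\phi=\alpha_i\circ ev_i$ for all $i$, then $\alpha_1=\dots=\alpha_n$. Hence $\phi$ is induced by $\alpha_1$.
\end{Lemma}
\begin{proof}
We may assume $n\geq 2$. Put $\alpha=\alpha_1\times\dots\times\alpha_n$. Since $g_n\circ\phi=\alpha\circ g_n$, the automorphism $\phi$ permutes the prime divisors contracted by $g_n$, and $\alpha$ permutes their images. These images are the diagonals of codimension at least two. By hypothesis the small diagonal is among them, and it is the only one of dimension $\dim(X)$. So $\alpha$ preserves it.
\end{proof}

\begin{Lemma}\label{fixed}
If an automorphism $\gamma$ of a curve $C$ fixes a point $p$, then it fixes every point of $g_n^{-1}(p,\dots,p)\subset C[n]$.
\end{Lemma}
\begin{proof}
The fiber of $\Bl_\Delta(C^S)$ over $(p,\dots,p)$ is the space of lines in $(T_pC)^S/T_pC$. As $\gamma$ acts on $T_pC$ by a scalar, it acts trivially on this fiber. Now use the embedding in (\ref{ambient}).
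\end{proof}

\section{Morphisms from $C[n]$ to $C$}\label{sec2}
We characterize the evaluation maps, first in genus zero and then in genus at least two.

\begin{Proposition}\label{key}
Every $PGL(2)$-equivariant morphism $f:\PP^1[n]\to\PP^1$ is an evaluation map.
\end{Proposition}
\begin{proof}
As $\PP^1[n]$ is irreducible, it suffices to show that the closed sets $\{f=ev_i\}$ cover it. Suppose that $y$ lies in none of them. Choose a coordinate $z$ on $\PP^1$ in which $f(y)=\infty$. Then all the $ev_i(y)$ are finite. For $\lambda_t(z)=tz$, $t\neq 0$, we have
$$f(\lambda_t y)=\infty,\qquad ev_i(\lambda_t y)=t\cdot ev_i(y).$$
The limit $y_0=\lim_{t\to 0}\lambda_t y$ exists because $\PP^1[n]$ is projective, and it satisfies $f(y_0)=\infty$ and $g_n(y_0)=(0,\dots,0)$. By Lemma \ref{fixed} the point $y_0$ is fixed by $\gamma(z)=z/(z+1)$. Hence
$$\infty=f(y_0)=f(\gamma y_0)=\gamma(\infty)=1,$$
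which is absurd.
\end{proof}

\begin{Proposition}\label{keyg2}
If $g(C)\geq 2$, every non-constant morphism $f:C[n]\to C$ equals $\alpha\circ ev_j$ for some $j$ and some $\alpha\in\Aut(C)$.
\end{Proposition}
\begin{proof}
For some $j$, the derivative of $f$ along the $j$-th factor is non-zero on a dense open set $U\subseteq F(C,n)$. Given $y\in U$, let its $j$-th coordinate vary and keep the others fixed. Then $f$ restricts to a non-constant rational map from $C$ to itself, which is an automorphism $\alpha$ by the Riemann-Hurwitz formula. Thus $f(y)=\alpha(ev_j(y))$. So the closed sets $\{f=\alpha\circ ev_j\}$, $\alpha\in\Aut(C)$, cover $U$. Since $\Aut(C)$ is finite, one of them is all of $C[n]$.
\end{proof}

\section{On the automorphisms of $X[n]$}\label{sec3}
The automorphisms of a projective variety $Y$ form a group scheme locally of finite type \cite[Theorem 3.7]{MO}. Thus $\Aut^o(Y)$ is a connected algebraic group, on which $\Aut(Y)$ acts by conjugation through automorphisms of algebraic groups. We recall that every automorphism of the algebraic group $PGL(2)$ is inner \cite[Section 27.4]{Hu}. We also need Blanchard's lemma, in the form proved by M. Brion.

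\begin{Theorem}[{\cite[Proposition 2.1]{Br}}]\label{blanchard}
Let $f:Y\to Z$ be a proper morphism with $f_*\OO_Y=\OO_Z$. Any action of a connected algebraic group on $Y$ descends to a unique action on $Z$ for which $f$ is equivariant.
\end{Theorem}

\begin{Proposition}\label{conn}
If $n\neq 2$ or $\dim(X)\geq 2$, the natural homomorphism $\Aut^o(X)\to\Aut^o(X[n])$ is an isomorphism. For any curve $C$, so is $\Aut^o(C)\times\Aut^o(C)\to\Aut^o(C[2])$.
\end{Proposition}
\begin{proof}
We have $ev_{i*}\OO_{X[n]}=\OO_X$, because $ev_i$ is a birational morphism onto the smooth projective variety $X^n$ followed by a projection. Theorem \ref{blanchard} gives homomorphisms of algebraic groups $\chi_i:\Aut^o(X[n])\to\Aut^o(X)$ with $ev_i\circ\phi=\chi_i(\phi)\circ ev_i$. In the first case $\chi_1$ is the required inverse, by Lemma \ref{diag}. For $C[2]=C\times C$ the inverse is $(\chi_1,\chi_2)$.
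\end{proof}

\begin{Theorem}\label{full}
Let $g(C)\neq 1$. Then $\Aut(C[n])=S_n\times\Aut(C)$ for $n\neq 2$, and $\Aut(C[2])=S_2\ltimes(\Aut(C)\times\Aut(C))$.
\end{Theorem}
\begin{proof}
Let $\phi\in\Aut(C[n])$. We claim that for every $i$ there are an index $\sigma(i)$ and $\alpha_i\in\Aut(C)$ such that
\begin{equation}\label{perm}
ev_i\circ\phi=\alpha_i\circ ev_{\sigma(i)}.
\end{equation}
\begin{itemize}
\item[-] If $g(C)\geq 2$, this is Proposition \ref{keyg2}.
\item[-] If $C=\PP^1$ and $n=2$, it says that $\phi$ permutes the two rulings of $\PP^1\times\PP^1$. This holds because their members are the only irreducible curves of self-intersection zero.
\item[-] If $C=\PP^1$ and $n\neq 2$, then $\Aut^o(\PP^1[n])=PGL(2)$ by Proposition \ref{conn}. Conjugation by $\phi$ is an automorphism of this group, so it agrees with conjugation by some $\mu\in PGL(2)$. Then $\mu^{-1}\circ\phi$ commutes with $PGL(2)$, and $ev_i\circ\mu^{-1}\circ\phi=\mu^{-1}\circ ev_i\circ\phi$ is equivariant. By Proposition \ref{key} it is an evaluation map.
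\end{itemize}
This proves the claim. The map $\sigma$ is a permutation, since $g_n\circ\phi$ is dominant. For $n=2$ we have $C[2]=C\times C$, and (\ref{perm}) is the assertion. For $n\neq 2$, compose $\phi$ with an element of $S_n$ to make $\sigma$ trivial, and apply Lemma \ref{diag}.
\end{proof}

The proof of Theorem \ref{main} is now complete.

\section{On the fibrations of $C[n]$}\label{sec4}
We turn to Theorem \ref{fib}. For a proper subset $I\subset\{1,\dots,n\}$, let $\pi_I:C[n]\to C[n-|I|]$ be the morphism forgetting the points labeled by $I$.

\begin{Remark}\label{section}
For a curve, $C[m+1]\to C[m]$ is the universal family, and each of the $m$ marked points gives a section \cite{FM}. Hence $\pi_I$ has a section $s$. If a morphism $\psi$ defined on $C[n]$ equals $\nu\circ\pi_I$ for a rational map $\nu$, then $\nu=\psi\circ s$ is a morphism.
\end{Remark}

\begin{Proposition}\label{fibg2}
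If $g(C)\geq 2$, every dominant morphism $\psi:C[n]\to C[r]$ factors through a forgetful morphism $C[n]\to C[r]$.
\end{Proposition}
\begin{proof}
By Proposition \ref{keyg2} we have $ev_i\circ\psi=\alpha_i\circ ev_{j_i}$, and the $j_i$ are distinct by dominance. Let $I$ be the set of the other indices. Since $g_r$ is birational, $\psi=\nu\circ\pi_I$ for a rational map $\nu$, and Remark \ref{section} applies.
\end{proof}

\subsection{Base point free pencils on $\PP^1[n]$}
We identify $\PP^1[n]$ with $\Mbar_{0,n}(\PP^1,1)$. For $n\geq 3$, forgetting the map gives a morphism $\rho:\PP^1[n]\to\Mbar_{0,n}$, see \cite{FP}. By a forgetful morphism $\PP^1[n]\to\Mbar_{0,m}$ we mean $\rho$ followed by a morphism which retains $m$ of the points.

We view $x_i=ev_i$ as a rational function and put $\partial_i=\partial/\partial x_i$. The forgetful morphisms to $\Mbar_{0,4}\cong\PP^1$ are the cross-ratios $[a,b,c,j]$, defined as the image of $x_j$ under the projectivity that sends $x_a,x_b,x_c$ to $0,1,\infty$. Reordering the four indices changes a cross-ratio by an element of $PGL(2)$.

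In \cite{Ma} the next statement is deduced from \cite{BM}. We obtain it from an inequality on a surface.

\begin{Proposition}\label{pencils}
Every dominant morphism $f:\PP^1[n]\to\PP^1$ factors through an evaluation map or a cross-ratio.
\end{Proposition}
\begin{proof}
By Remark \ref{section} we may forget the variables on which $f$ does not depend. So assume that $f$ has degree $d_i>0$ in each $x_i$, and that $n\geq 2$. We must show that $n=4$ and that $f$ is a function of the cross-ratio.

For distinct $i,j,k$ let $m_{ijk}\geq 0$ be the degree of $f$ on a general fiber $\PP^1$ of $D_{\{i,j,k\}}\to\Delta_{\{i,j,k\}}$. It is symmetric in the three indices. Put $A_{ij}=\{k\neq i,j : m_{ijk}>0\}$.

Fix $i\neq j$, say with $d_i\leq d_j$, and give general values $p_k$ to the other variables. This defines a surface $\PP^1\times\PP^1\subseteq(\PP^1)^n$. Among the diagonals of codimension at least two it meets only the $\Delta_{\{i,j,k\}}$, transversally and at the points $(p_k,p_k)$. Its preimage $\Sigma\subseteq\PP^1[n]$ is therefore its blow-up at these points. On $\Sigma$ the class of $f^*\OO(1)$ is
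$$L=d_ih_i+d_jh_j-\sum_k m_{ijk}e_k,$$
where $h_i=ev_i^*\OO(1)$ and the $e_k$ are the exceptional curves. The class $L$ is nef and $L^2=0$. Intersecting it with the strict transforms of $\{x_j=p_k\}$ and of $\{x_i=x_j\}$ gives $m_{ijk}\leq d_i$ and $\sum_k m_{ijk}\leq d_i+d_j$. Hence
$$2d_id_j=\sum_k m_{ijk}^2\leq d_i\sum_k m_{ijk}\leq d_i(d_i+d_j)\leq 2d_id_j.$$
Equality holds throughout. So $d_i=d_j$, the set $A_{ij}$ has exactly two elements $k,l$, and $L=d_i(h_i+h_j-e_k-e_l)$.

Now $h_i+h_j-e_k-e_l$ is the class of the fibers on $\Sigma$ of the cross-ratio
$$q=\frac{(x_i-x_k)(x_j-x_l)}{(x_i-x_l)(x_j-x_k)}.$$
Thus $f$ contracts these fibers, and $df\wedge dq$ vanishes on $\Sigma$. As the $p_k$ are general, for every $i\neq j$ we obtain the identity of rational functions
\begin{equation}\label{ratio}
R_{ij}:=\frac{\partial_i f}{\partial_j f}=\frac{\partial_i q}{\partial_j q}=-\prod_{k\in A_{ij}}\frac{x_j-x_k}{x_i-x_k}.
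\end{equation}

In particular $n\geq 4$, and we may assume $A_{12}=\{3,4\}$. For $j\geq 4$ we have $R_{12}=R_{1j}R_{j2}$. The factor $x_1-x_3$ occurs in $R_{12}$ but not in $R_{j2}$. So it occurs in $R_{1j}$, that is $m_{13j}>0$. Therefore $A_{13}=\{2,4,\dots,n\}$, and $|A_{13}|=2$ forces $n=4$.

Now (\ref{ratio}) says that $df\wedge dq=0$ on $\PP^1[4]$, for $q=[1,2,3,4]$. In the birational coordinates $x_1,x_2,x_3,q$ this means that $f$ depends on $q$ alone.
\end{proof}

\subsection{Morphisms onto $\PP^1[r]$}
By \cite[Corollary 1.4]{Li}, the locus in $\PP^1[r+3]$ where the first three points are $0,1,\infty$ is $\Mbar_{0,r+3}$. Forgetting these three points gives a birational morphism
$$\kappa:\Mbar_{0,r+3}\to\PP^1[r],$$
which appears as a rational map in \cite{Fo}.

\begin{Proposition}\label{fibg0}
Let $r\geq 3$, and let $\psi:\PP^1[n]\to\PP^1[r]$ be a dominant morphism with connected fibers. Up to the action of $PGL(2)$ on the target, $\psi$ is either a forgetful morphism, with the retained points in some order, or a forgetful morphism $\PP^1[n]\to\Mbar_{0,r+3}$ followed by $\kappa$.
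\end{Proposition}
\begin{proof}
The functions $f_i=ev_i\circ\psi$ are algebraically independent, have connected fibers, and determine $\psi$. Since $\PP^1[r]$ is normal we have $\psi_*\OO=\OO$. By Theorem \ref{blanchard} and Proposition \ref{conn}, $\psi$ is equivariant with respect to an endomorphism of the simple group $PGL(2)$, which is either trivial or an inner automorphism. In the second case we may assume that it is the identity. Then the $f_i$ are distinct evaluation maps by Proposition \ref{key}, and we are done.

In the first case the $f_i$ are $PGL(2)$-invariant. By Proposition \ref{pencils} and the connectedness of the fibers, $f_i$ is the cross-ratio on a set $Q_i$ of four indices, followed by an element of $PGL(2)$. The sets $Q_i$ are distinct. We claim that any two of the $f_i$, say $f_1$ and $f_2$, have the form
\begin{equation}\label{pair}
f_1=\mu([a,b,c,j_1]),\qquad f_2=\mu([a,b,c,j_2]),\qquad \mu\in PGL(2).
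\end{equation}

The divisor $\{ev_1=ev_2\}\subset\PP^1[r]$ has the two components $D_{\{1,2\}}$ and $D_{\{1,2,3\}}$, and $ev_1$ is non-constant on both. So its preimage $Z=\{f_1=f_2\}$ has at least two components on which $f_1$ is non-constant. For $l\in Q_1\setminus Q_2$, forgetting $x_l$ is injective on $Z\cap F(\PP^1,n)$, because there $f_1$ is injective in $x_l$ and $f_2$ does not involve $x_l$. Every component of this intersection has dimension $n-1$ and thus dominates $F(\PP^1,n-1)$, so by injectivity there is at most one. It follows that $f_1$ and $f_2$ are equal and non-constant on some boundary divisor $D_S$.

A general point of $D_S$ is a stable map with two components, one of which carries the points labeled by $S$. A cross-ratio that is non-constant on $D_S$ has at least three of its four points on the same component. It restricts to the cross-ratio of four special points of that component, where a point lying on the other component is replaced by the node. Different quadruples of special points give algebraically independent functions on $D_S$. So $Q_1$ and $Q_2$ give the same quadruple. As $Q_1\neq Q_2$, it consists of the node and three marked points $a,b,c$. Thus $f_i=\mu_i([a,b,c,j_i])$ for $i=1,2$, and restricting to $D_S$ shows that $\mu_1=\mu_2$. This proves (\ref{pair}).

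For $i\geq 3$, the set $Q_i$ meets each of $Q_1$ and $Q_2$ in three elements. So it either contains $\{a,b,c\}$ or lies in $Q_1\cup Q_2$. The latter is impossible, since $f_1,f_2,f_i$ would be algebraically independent functions on the surface $\Mbar_{0,5}$. Applying the claim to $f_1$ and $f_i$, we get $f_i=\mu([a,b,c,j_i])$ for all $i$. Hence $\mu^{-1}\circ\psi$ is the forgetful morphism retaining $a,b,c,j_1,\dots,j_r$, followed by $\kappa$.
\end{proof}

\begin{Remark}\label{missing}
The morphism $\kappa\circ\rho:\PP^1[r+3]\to\PP^1[r]$ has coordinates $[1,2,3,j]$, for $j=4,\dots,r+3$. Birationally it is a projection $(\PP^1)^3\times(\PP^1)^r\to(\PP^1)^r$, so it is dominant with connected fibers. It depends on all $r+3$ points, and so it factors through no $\pi_I$ with $I\neq\emptyset$. The clause of \cite[Theorem 1]{Ma} according to which only the morphisms $\pi_I$ are needed for $r\geq 3$ must therefore be amended as in Theorem \ref{fib}(iii). That clause is not used in Massarenti's proof of Theorem \ref{main}.
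\end{Remark}

\end{document}
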